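\documentclass{amsart}
\usepackage{amssymb}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{upright}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{titled}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmnote{#3}}
\newtheoremstyle{lettered}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{upright}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{exa}[prp]{Example}
\newtheorem{rmk}[prp]{Remark}
\theoremstyle{titled}
\newtheorem{pg}[prp]{}
\theoremstyle{lettered}
\newtheorem*{main}{}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nat}{\operatorname{Nat}}
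\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Inj}{\mathsf{Inj}\,}
\newcommand{\Prod}{\mathsf{Prod}\,}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\Def}{\mathsf{Def}\,}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\RMod}[1][R]{#1\textnormal{-}\mathsf{Mod}}
\newcommand{\Rmod}{R\textnormal{-}\mathsf{mod}}
\newcommand{\ModR}{\mathsf{Mod}\textnormal{-}R}
\newcommand{\cosupp}[1][\B]{(\ModR)^{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lora}{\longrightarrow}

\title{Cosupport and injective functors without finite presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

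\begin{document}

\begin{abstract}
  Holm proved that if $\B$ is an additive category of finitely presented
  modules, then the modules with cosupport in $\B$ correspond, via the tensor
  product, to the injective objects of $(\B,\Ab)$. We prove a version of this
  theorem for arbitrary modules, and we find its exact range: the original
  statement holds if and only if the modules in $\B$ are finitely presented in
  the definable category they generate, and its analogue for discrete functors
  holds if and only if $\B$ is strictly stationary. Conversely, every
  equivalence of either kind is given by a tensor product. Finally, we decide
  over countable rings which cosupport classes can be described by a
  topological ring, and show that the criterion fails in cardinality
  $\aleph_1$. The counterexample comes from a locally finitely generated
  Grothendieck category that is not a category of discrete modules.
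\end{abstract}

\maketitle

\section*{Introduction}

Fix a ring $R$ and a left $R$-module $B$. Put $\Lambda=\End_R(B)$ and
$(-)^+=\Hom_\ZZ(-,\QQ/\ZZ)$. In the adjoint pair
\[
  -\otimes_RB\ \colon\ \ModR \ \rightleftarrows\ \RMod[\Lambda]\ \colon\
  \Hom_\Lambda(B,-),
\]
the right adjoint carries injective modules into $\Prod B^+$. Holm \cite{Holm}
showed that for finitely presented $B$ the pair restricts to an equivalence
between these two classes. More generally, to an additive category $\B$ of left
$R$-modules he attaches the class
\[
  \cosupp=\Prod\{B^+\mid B\in\B\}
\]
of modules with \textsl{cosupport} in $\B$. His main result,
\cite[thm.~A]{Holm}, says that if $\B$ consists of finitely presented modules,
then the \textsl{tensor embedding}
\[
  T\colon\ModR\lora(\B,\Ab)\quad,\quad N\longmapsto(N\otimes_R-)|_\B
\]
restricts to an equivalence $\cosupp\to\Inj(\B,\Ab)$. For $\B=\Rmod$ this is
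the classical description of pure injective modules \cite[thm.~B.16]{JL}.

Here we let $\B$ consist of arbitrary modules. It is known that $\cosupp$ is
then the category of injectives in some Gabriel quotient of $(\Rmod,\Ab)$, see
Mehdi--Prest \cite[\S2]{MP}, but this is not a description by functors on $\B$.
One such description is due to Hrbek \cite[\S5]{Hrbek}, as part of a theorem
on tilting complexes: for a tilting module $B$, the category $\Prod B^+$ is
equivalent to that of injective discrete $\Lambda$-modules, where $\Lambda$ has
the finite topology. For coproducts, Positselski--\v{S}\v{t}ov\'{\i}\v{c}ek
\cite[\S7]{PS} describe $\mathsf{Add}\,B$ by the same topological ring, for
every module $B$. We shall see that for cosupport, topological rings do not
always suffice.

In Section \ref{sec:local} we introduce the category $\Loc(\B)$ of
\textsl{local functors}. These are functors $\B\to\Ab$ in which each element
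comes with a rule for how partially defined homomorphisms act on it. With this
notion, Holm's theorem needs no hypothesis.

\begin{main}[Theorem A]
  For every skeletally small additive full subcategory $\B$ of $\RMod$, the
  category $\Loc(\B)$ is Grothendieck, and the tensor embedding induces an
  equivalence between $\cosupp$ and $\Inj\Loc(\B)$.
\end{main}

If $\B\subseteq\Rmod$, then $\Loc(\B)=(\B,\Ab)$ and we get Holm's theorem back.
Our construction is an additive counterpart of the description of a topos with
enough points by coalgebras over a left exact comonad, cf.~Garner \cite{Garner}.

In Section \ref{sec:range} we find the exact range of the original statement.
We write $\Def\B$ for the definable closure of $\B$. Strict stationarity,
recalled in \eqref{dfn:stationary}, is the relative Mittag-Leffler condition of
Angeleri H\"ugel--Herbera \cite{AH}.

\begin{main}[Theorem B]
  The following conditions are equivalent:
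  \begin{enumerate}
  \item[(i)] $T$ restricts to an equivalence $\cosupp\to\Inj(\B,\Ab)$;
  \item[(ii)] For each $B\in\B$, the functor $\Hom_R(B,-)$ preserves direct
    limits of modules from $\Def\B$;
  \item[(iii)] $\B$ is strictly stationary, and each $B\in\B$ has a finite
    subset on which no nonzero morphism $B\to B'$ with $B'\in\B$ vanishes.
  \end{enumerate}
\end{main}

The first half of (iii) is precisely what a topological version requires. For
closed subcategories see \eqref{pg:closed}, and for discrete functors see
\eqref{dfn:discrete}.

\begin{main}[Theorem C]
  There is a closed subcategory $\D$ of $(\B,\Ab)$ such that $T$ restricts to
  an equivalence $\cosupp\to\Inj\D$ if and only if $\B$ is strictly stationary.
  In that case, $\D$ is the category of discrete functors.
\end{main}

Theorem C covers tilting modules, and hence the case of Hrbek's result quoted
above. It also covers all pure projective and all $\Sigma$-pure injective
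modules. Its proof uses a functorial form of the criterion
\cite[thm.~8.11]{AH}.

Section \ref{sec:converse} shows that there are no other equivalences of these
two kinds.

\begin{main}[Theorem D]
  Let $\I$ be a full subcategory of $\ModR$ closed under products and direct
  summands. Let $\C$ be a skeletally small additive category, $\D$ a closed
  subcategory of $(\C,\Ab)$, and $\Psi\colon\I\to\Inj\D$ any equivalence. Then
  there is a functor $\beta\colon\C\to\RMod$ with a natural isomorphism
  $\Psi(I)\cong I\otimes_R\beta(-)$. The full subcategory $\B$ of the modules
  $\beta C$ is strictly stationary, and $\I=\cosupp$. If $\D=(\C,\Ab)$, then
  $\beta$ is fully faithful and $\B$ satisfies the conditions in Theorem B.
\end{main}

Different categories $\B$ may have the same cosupport class. One might
therefore hope to avoid local functors by a better choice of $\B$. In Section
\ref{sec:topological} we examine this.

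\begin{main}[Theorem E]
  Consider the following conditions:
  \begin{enumerate}
  \item[(i)] $\cosupp=\cosupp[\B']$ for some strictly stationary $\B'$;
  \item[(ii)] $\cosupp$ is equivalent to the category of injective discrete
    modules over some left linear topological ring;
  \item[(iii)] $\Loc(\B)$ is locally finitely generated.
  \end{enumerate}
  One always has $(i)\Leftrightarrow(ii)\Rightarrow(iii)$. If $R$ is countable,
  the three conditions are equivalent, but they need not hold. Over a suitable
  ring of cardinality $\aleph_1$ there is a $\B$ that satisfies $(iii)$ but not
  $(ii)$.
\end{main}

Theorem E rests on two results about Grothendieck categories, which are proved
in Appendix \ref{sec:app}.

\section{Preliminaries}

\begin{pg}[Setup]
  From now on, $R$ is a unital ring and $\B$ is a skeletally small full
  subcategory of $\RMod$ closed under finite direct sums. The letters $P$ and
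  $Q$, with or without decorations, are reserved for finitely presented left
  $R$-modules. All functors are additive.
\end{pg}

\begin{pg}[Notation]
  \label{pg:notation}
  We write $\Prod$ (resp.\ $\add$) for the direct summands of products (resp.\
  finite products) of the given objects, $\Inj$ for the injective objects of a
  category, and $\Nat$ for groups of natural transformations. For a left module
  $M$ put $h_M=\Hom_R(M,-)|_\B$. A map $w\colon M\to M'$ induces
  $h_w\colon h_{M'}\to h_M$. We identify $h_R(B)$ with $B$.

  The functor $T$ has the right adjoint $H=\Nat(h_R,-)$, with counit
  \[
    c_F\colon THF\lora F\quad,\quad\sigma\otimes b\longmapsto\sigma(b).
  \]
  For $B\in\B$ there is a natural isomorphism $\Nat(F,\B(-,B)^+)\cong(FB)^+$.
  Hence $\Inj(\B,\Ab)=\Prod\{\B(-,B)^+\mid B\in\B\}$ and
  $H(\B(-,B)^+)\cong B^+$. As $H$ preserves products, the modules with
  cosupport in $\B$ are exactly the direct summands of the modules $HE$ with
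  $E\in\Inj(\B,\Ab)$.
\end{pg}

\begin{pg}[Closed subcategories]
  \label{pg:closed}
  Let $\C$ be a skeletally small additive category. A full subcategory $\D$ of
  $(\C,\Ab)$ is \textsl{closed} if it is stable under subobjects, quotients and
  coproducts. It is then a locally finitely generated Grothendieck category.
  Each functor $F$ has a largest subfunctor $\Gamma_\D F$ in $\D$, and
  $\Gamma_\D$ is right adjoint to the inclusion. The injective objects of $\D$
  are the direct summands of the $\Gamma_\D E$ with $E\in\Inj(\C,\Ab)$.

  For a ring $\Lambda$, the closed subcategories of $\RMod[\Lambda]$ are the
  categories of discrete modules for the left linear topologies on $\Lambda$,
  see \cite[VI.\S4]{St}. A category equivalent to one of these is called a
  \textsl{discrete module category}. Every $\D$ as above is one. Indeed,
  $F\mapsto\bigoplus_CFC$, with $C$ running through a skeleton, identifies
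  $(\C,\Ab)$ with a closed subcategory of the modules over the unitalization of
  $\bigoplus_{C,C'}\C(C,C')$.

  We also recall that a Grothendieck category is determined, up to equivalence,
  by its subcategory of injective objects \cite[I.\S9]{Ga}.
\end{pg}

\begin{pg}[Definable closure]
  \label{pg:definable}
  $\Def\B$ is the closure of $\B$ under products, direct limits and pure
  submodules. A functor $\RMod\to\Ab$ is \textsl{coherent} if it is the cokernel
  of $\Hom_R(w,-)$ for some $w\colon P\to Q$. Coherent functors preserve direct
  limits, and they are stable under finite sums, kernels, images and cokernels.
  A module is in $\Def\B$ if and only if it is annihilated by every coherent
  functor that vanishes on $\B$. See \cite[\S3.4, \S10.2]{PSL}.
\end{pg}

\begin{dfn}
  \label{dfn:stationary}
  The category $\B$ is \textsl{strictly stationary} if every $u\colon P\to B$
  with $B\in\B$ has a factorization $P\xrightarrow{w}Q\to B$ with
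  $\im h_w=\im h_u$. That is, for each $v\colon Q\to B'$ with $B'\in\B$ there is
  a $g\colon B\to B'$ with $gu=vw$.
\end{dfn}

In the language of \cite[\S8]{AH}, each $B\in\B$ is strict $B_0$-stationary,
where $B_0$ is the product of a skeleton of $\B$. See also Prest \cite{Pr}. If
$\B=\add\mathcal S$, it suffices to check the condition for
$B,B'\in\mathcal S$.

\begin{exa}
  \label{exa:stationary}
  The following sources of strictly stationary categories are known.
  \begin{enumerate}
  \item[(a)] Any $\B$ consisting of pure projective modules. Here $u=f'fu$ for
    suitable $f\colon B\to Q$ and $f'\colon Q\to B$, and one takes $w=fu$.
  \item[(b)] $\add B$ for a $\Sigma$-pure injective module $B$. By the
    descending chain condition on pp-definable subgroups, one can choose $w$
    with $\Hom_R(Q,B)w$ smallest. For $v\colon Q\to B$, the linear system
    expressing $gu=vw$ is then finitely solvable in $B$, and hence solvable.
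  \item[(c)] $\add B$ for a tilting module $B$, by \cite[\S9]{AH}.
  \end{enumerate}
\end{exa}

\section{An equivalence for arbitrary modules}
\label{sec:local}

In this section we construct $\Loc(\B)$ and prove Theorem A.

\begin{pg}[Germs]
  For $B\in\B$, the maps $u\colon P\to B$ form a skeletally small filtered
  category, and $B$ is the colimit of their sources. For $F\in(\B,\Ab)$, the
  group of \textsl{germs} of $F$ at $B$ is
  \[
    (\G F)(B)=\varinjlim_{u\colon P\to B}\Nat(h_P,F).
  \]
  We denote by $[u,\sigma]$ the germ of $\sigma\colon h_P\to F$ at $u$. Thus
  $[u'w,\sigma]=[u',\sigma h_w]$, and $[u,\sigma]=0$ if and only if there is a
  factorization $u=u'w$, with $w\colon P\to Q$, such that $\sigma h_w=0$.

  A map $g\colon B\to B'$ acts by $[u,\sigma]\mapsto[gu,\sigma]$, and a natural
  transformation $f\colon F\to F'$ acts by $[u,\sigma]\mapsto[u,f\sigma]$. This
  makes $\G$ an endofunctor of $(\B,\Ab)$. It is left exact because filtered
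  colimits are exact. Define
  \[
    \hat\sigma\colon h_P\to\G F,\qquad
    \varepsilon_F\colon\G F\to F,\qquad
    \delta_F\colon\G F\to\G\G F
  \]
  by $\hat\sigma(v)=[v,\sigma]$, $\varepsilon[u,\sigma]=\sigma(u)$ and
  $\delta[u,\sigma]=[u,\hat\sigma]$. The identities
  \[
    \widehat{\sigma h_w}=\hat\sigma h_w,\qquad
    \varepsilon\hat\sigma=\sigma,\qquad
    \delta\hat\sigma=\hat{\hat\sigma}
  \]
  show that $\delta$ is well defined and that $(\G,\varepsilon,\delta)$ is a
  comonad.
\end{pg}

\begin{dfn}
  A \textsl{local functor} on $\B$ is a functor $F\in(\B,\Ab)$ with a natural
  transformation $\gamma\colon F\to\G F$ such that:
  \begin{enumerate}
  \item[(1)] $\varepsilon\gamma=\id_F$;
  \item[(2)] Each germ $\gamma(x)$ can be written as $[u,\sigma]$ with
    $\gamma\sigma=\hat\sigma$.
  \end{enumerate}
  A map $\sigma\colon h_P\to F$ with $\gamma\sigma=\hat\sigma$ is called a
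  \textsl{chart}. Morphisms of local functors are the natural transformations
  $f$ with $\gamma f=\G(f)\gamma$. The resulting category is $\Loc(\B)$.
\end{dfn}

Condition (2) says that $\G(\gamma)\gamma=\delta\gamma$, so local functors are
just $\G$-coalgebras. If $\gamma(x)=[u,\sigma]$, one may think of a map
$v\colon P\to B'$ as a partial homomorphism from $B$ to $B'$ that sends $x$ to
$\sigma(v)$. When $\B\subseteq\Rmod$, the index category has the terminal object
$\id_B$. Then $\varepsilon$ is invertible by Yoneda's lemma, and
$\Loc(\B)=(\B,\Ab)$.

\begin{exa}
  \begin{enumerate}
  \item[(a)] $h_P$ is a local functor with $\gamma(v)=[v,\id]$. The morphisms
    $h_P\to F$ in $\Loc(\B)$ are exactly the charts of $F$. Each $h_w$ with
    $w\colon P\to Q$ is a morphism in $\Loc(\B)$.
  \item[(b)] Let $N\in\ModR$. An element $z\in N\otimes_RP$ defines
    $\sigma_z\colon h_P\to TN$ by $\sigma_z(v)=(1\otimes v)z$. Since
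    $N\otimes_RB=\varinjlim N\otimes_RP$, the formula
    \[
      \gamma((1\otimes u)z)=[u,\sigma_z]
    \]
    defines a map $TN\to\G TN$. Every $\sigma_z$ is a chart, so $TN$ is a local
    functor. This structure is natural in $N$, and so $T$ lifts to a functor
    $\ModR\to\Loc(\B)$.
  \end{enumerate}
\end{exa}

\begin{lem}
  \label{lem:grothendieck}
  $\Loc(\B)$ is a Grothendieck category generated by the $h_P$. The forgetful
  functor to $(\B,\Ab)$ is faithful and exact, and it has the right adjoint
  $F\mapsto(\G F,\delta_F)$. The injective objects of $\Loc(\B)$ are the direct
  summands of the $\G E$ with $E\in\Inj(\B,\Ab)$.
\end{lem}

\begin{proof}
  For any comonad, the forgetful functor from coalgebras is faithful, reflects
  isomorphisms, creates colimits, and has the stated right adjoint. Since $\G$
  is left exact, it also creates kernels. Hence $\Loc(\B)$ is a cocomplete
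  abelian category with exact direct limits. By (1) and (2), each element of a
  local functor is a value of a chart, so the $h_P$ generate.

  The right adjoint of an exact functor preserves injectives, so $\G E$ is
  injective. If $F$ is a local functor and $F\to E$ is a monomorphism in
  $(\B,\Ab)$, then $F\to\G F\to\G E$ is a monomorphism in $\Loc(\B)$. It splits
  when $F$ is injective.
\end{proof}

\begin{prp}
  \label{prp:formula}
  For $E\in\Inj(\B,\Ab)$, the morphism of local functors
  \[
    \theta=\G(c_E)\gamma\colon THE\lora\G E
  \]
  is an isomorphism, and $\varepsilon_E\theta=c_E$.
\end{prp}

\begin{proof}
  The last equality follows from naturality of $\varepsilon$. Consider the maps
  \[
    HE\otimes_RP\lora\Nat(h_P,E)\quad,\quad z\longmapsto c_E\sigma_z.
  \]
  They are natural in $P$, and for $P=R$ we get the identity of $HE$. Both sides
  are right exact in $P$. For the right-hand side, this is because
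  $P\mapsto h_P$ turns cokernels into kernels and $E$ is injective. So all these
  maps are bijective. Their colimit over the maps $P\to B$ is $\theta_B$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
  Let $E\in\Inj(\B,\Ab)$ and $N\in\ModR$. The two adjunctions give bijections
  \[
    \Hom_{R^{\mathrm{op}}}(N,HE)\cong\Nat(TN,E)\cong\Loc(\B)(TN,\G E),
  \]
  whose composite sends $f$ to $\theta\circ Tf$. By \eqref{prp:formula} and
  \eqref{lem:grothendieck}, it follows that for $I=HE$ the local functor $TI$ is
  injective and
  \[
    T\colon\Hom_{R^{\mathrm{op}}}(N,I)\lora\Loc(\B)(TN,TI)
  \]
  is bijective. Both properties pass to direct summands of $I$, so they hold for
  all $I\in\cosupp$ by \eqref{pg:notation}.

  Finally, an injective local functor is the image of an idempotent endomorphism
  of some $\G E\cong THE$. That idempotent equals $Te$ for an idempotent
  endomorphism $e$ of $HE$. Its image is $T(\im e)$, and $\im e\in\cosupp$.
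\end{proof}

\section{The range of Holm's theorem}
\label{sec:range}

We now determine when the extra structure on a local functor is redundant.

\begin{dfn}
  \label{dfn:discrete}
  Let $F\in(\B,\Ab)$. An element $x\in FB$ is \textsl{discrete} if there is a
  finite set $X\subseteq B$ such that $F(g)x=0$ for every $g\colon B\to B'$ in
  $\B$ that vanishes on $X$. The discrete elements form a subfunctor $\Gamma F$,
  and $F$ is \textsl{discrete} if $\Gamma F=F$. The discrete functors form a
  closed subcategory $\Dis(\B)$, and $\Gamma=\Gamma_{\Dis(\B)}$.
\end{dfn}

For $\B=\add B$ these are the discrete modules over $\End_R(B)$ in the finite
topology. Part (b) below is a functorial version of \cite[thm.~8.11]{AH}.

\begin{lem}
  \label{lem:counit}
  \begin{enumerate}
  \item[(a)] The image of $\varepsilon_F$ lies in $\Gamma F$, with equality if
    $F$ is injective.
  \item[(b)] If $\B$ is strictly stationary, every $\varepsilon_F$ is a
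    monomorphism. Conversely, if $\varepsilon_E$ is a monomorphism for all
    injective $E$, then $\B$ is strictly stationary.
  \item[(c)] If $\B$ is strictly stationary, the forgetful functor identifies
    $\Loc(\B)$ with $\Dis(\B)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  ``(a)'': We have $F(g)\sigma(u)=\sigma(gu)$, and this is zero if $g$ vanishes
  on a finite generating set of $\im u$. Now let $F$ be injective, and let
  $x\in FB$ be discrete with witness $X$. Choose $u\colon R^n\to B$ with image
  $RX$. The map $h_B\to F$, $g\mapsto F(g)x$, vanishes on the kernel of $h_u$.
  By injectivity it equals $\sigma h_u$ for some $\sigma\colon h_{R^n}\to F$,
  and then $x=\varepsilon[u,\sigma]$.

  ``(b)'': Suppose $\B$ is strictly stationary and $\sigma(u)=0$. Then
  $\sigma h_u=0$ by Yoneda's lemma. For $w$ as in \eqref{dfn:stationary} we get
  $\sigma h_w=0$, so $[u,\sigma]=0$.

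  For the converse, let $u\colon P\to B$ be given. Embedding $h_P/\im h_u$ in an
  injective functor $E$ gives $\sigma\colon h_P\to E$ with kernel $\im h_u$. As
  $\sigma(u)=0$, the germ $[u,\sigma]$ is zero. So $u=u'w$ with $\sigma h_w=0$,
  which means $\im h_w\subseteq\im h_u$. The other inclusion is automatic.

  ``(c)'': By (a) and (b), $\varepsilon\colon\G\to\Gamma$ is invertible on
  injectives. Both functors are left exact, so it is invertible everywhere. Thus
  $\varepsilon_F$ has a section $\gamma$ if and only if $F$ is discrete, and
  $\gamma$ is then unique. The equations $\gamma\sigma=\hat\sigma$ and
  $\gamma f=\G(f)\gamma$ hold for all $\sigma$ and $f$, since they hold after
  composition with the monomorphism $\varepsilon$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem C}]
  ``If'': Take $\D=\Dis(\B)$ and apply Theorem A and \eqref{lem:counit}(c).

  ``Only if'': By Theorem A, the functor $h_R\cong TR$ embeds in $TI$ for some
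  $I\in\cosupp$, so $h_R\in\D$. Hence $H\Gamma_\D E=HE$ for every
  $E\in\Inj(\B,\Ab)$, and $H$ maps $\Inj\D$ into $\cosupp$. The adjunction
  $(T,H)$ therefore restricts to these two categories. As the restriction of $T$
  is an equivalence, the counit $THE\to\Gamma_\D E$ is invertible.

  By \eqref{prp:formula}, this says that $\varepsilon_E$ is a monomorphism with
  image $\Gamma_\D E$. Now \eqref{lem:counit} shows that $\B$ is strictly
  stationary and that $\Gamma_\D E=\Gamma E$. Every functor is a subfunctor of
  an injective one, so $\D=\Dis(\B)$.
\end{proof}

\begin{lem}
  \label{lem:constant}
  Assume condition $(iii)$ in Theorem B, and let $B\in\B$. Then $\Hom_R(B,-)$
  agrees on $\Def\B$ with a coherent functor, and the canonical map
  $D^+\otimes_RB\to\Hom_R(B,D)^+$ is bijective for all $D\in\Def\B$.
\end{lem}

\begin{proof}
  Write $B$ as the limit of a direct system $(P_i,w_{ji})$, with canonical maps
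  $u_i\colon P_i\to B$. After passing to a cofinal subset, we may assume that
  there is a least index $0$ and that $\im u_0$ contains the finite set from
  (iii). Any factorization $P_i\to Q\to B$ of $u_i$ is refined by some
  $w_{ji}$. So for each $i$ there is an $i'\geqslant i$ with
  $\im h_{w_{i'i}}=\im h_{u_i}$. Let $L_i\subseteq\Hom_R(P_i,-)$ be the image of
  $\Hom_R(w_{i'i},-)$; it is a coherent functor.

  For $D\in\B$, the map $g\mapsto gu_i$ is a bijection $\Hom_R(B,D)\to L_i(D)$.
  Consequently,
  \begin{equation}
    \tag{$*$}
    \text{for $j\geqslant i$, composition with $w_{ji}$ maps $L_j(D)$
      bijectively onto $L_i(D)$.}
  \end{equation}
  Let $L'$ be the image and $L''$ the kernel of $L_j\to\Hom_R(P_i,-)$. Then
  $(*)$ says that the coherent functors $L''$, $(L'+L_i)/L'$ and $(L'+L_i)/L_i$
  vanish at $D$. By \eqref{pg:definable}, $(*)$ holds for all $D\in\Def\B$.

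  For such $D$, the $L_i(D)$ form a subsystem of the inverse system
  $\Hom_R(P_i,D)$, and $\Hom_R(P_{i'},D)$ is mapped into $L_i(D)$. Hence the two
  systems have the same limit, and their character duals have the same colimit.
  Using $(*)$ we obtain
  \begin{align*}
    \Hom_R(B,D)&\cong\varprojlim L_i(D)\cong L_0(D),\\
    D^+\otimes_RB&\cong\varinjlim\Hom_R(P_i,D)^+\cong\varinjlim L_i(D)^+
    \cong\Hom_R(B,D)^+.\qedhere
  \end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem B}]
  ``$(i)\Leftrightarrow(iii)$'': By Theorem C, condition (i) holds if and only
  if $\B$ is strictly stationary and all functors are discrete. The functors
  $h_B$ with $B\in\B$ generate $(\B,\Ab)$. So all functors are discrete if and
  only if each $\id_B\in h_B(B)$ is discrete, which is the second half of (iii).

  ``$(iii)\Rightarrow(ii)$'': This follows from \eqref{lem:constant}.

  ``$(ii)\Rightarrow(iii)$'': Write $B\in\B$ as the limit of a direct system
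  $(P_i,w_{ji})$ with least index $0$ and canonical maps $u_i$. For any family
  $(B_j)$ in $\B$ on the same index set, put
  \[
    D_i=\textstyle\prod_{j\geqslant i}B_j\quad\text{and}\quad D=\varinjlim D_i,
  \]
  with the projections as transition maps. Each $D_i$ is in $\Def\B$, so
  $\Hom_R(B,D)=\varinjlim\Hom_R(B,D_i)$.

  Suppose no finite subset of $B$ is as required. Then we can choose nonzero
  maps $g_j\colon B\to B_j$ with $g_ju_j=0$. Each element of $B$ is killed by
  $g_j$ for all large $j$, so $(g_j)\colon B\to D_0$ becomes zero in $D$. It is
  then already zero in some $D_i$. This gives $g_i=0$, a contradiction.

  It remains to verify \eqref{dfn:stationary}. Every $u\colon P\to B$ factors
  through some $u_i$, and the condition for $u_i$ implies that for $u$. So we
  may assume $u=u_0$. If the condition fails, there are maps
  $v_j\colon P_j\to B_j$ such that no $v_jw_{j0}$ factors through $u_0$. The
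  maps $(v_jw_{ji})_{j\geqslant i}\colon P_i\to D_i$ form a morphism of direct
  systems. Its limit $B\to D$ lifts to some
  $(g_j)_{j\geqslant i}\colon B\to D_i$. The two maps $(g_ju_0)$ and
  $(v_jw_{j0})$ from $P_0$ to $D_i$ agree in $D$. As $P_0$ is finitely
  generated, they agree in some $D_l$. Thus $v_lw_{l0}=g_lu_0$, again a
  contradiction.
\end{proof}

Holm's stability theorem \cite[thm.~D]{Holm} extends to the same range.

\begin{cor}
  Assume the conditions in Theorem B. A left module $M$ is a direct limit of
  modules from $\B$ if and only if $M^+\in\cosupp$.
\end{cor}

\begin{proof}
  ``Only if'': The module $M$ is a pure quotient of a direct sum of modules from
  $\B$, and the dual of a pure epimorphism is a split monomorphism.

  ``If'': For $w\colon P\to Q$, the map $\Hom_R(w,M)$ is onto if and only if
  $M^+\otimes_Rw$ is one-to-one. Tensoring with a finitely presented module
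  preserves products, so \eqref{pg:definable} gives $M\in\Def\B$. By
  \eqref{lem:constant}, the dual of $\Hom_R(-,M)|_\B$ is the injective functor
  $T(M^+)$. Hence $\Hom_R(-,M)|_\B$ is flat, and so it is a direct limit of
  functors $\B(-,B_i)$ by \cite[thm.~(3.2)]{OR}.

  Let $f\colon M'=\varinjlim B_i\to M$ be the induced map. By (ii),
  $\Hom_R(B,f)$ is bijective for all $B\in\B$, so $T(f^+)$ is invertible by
  \eqref{lem:constant}. Both $M^+$ and $M'^+$ are in $\cosupp$. By (i) the map
  $f^+$ is invertible, and then so is $f$.
\end{proof}

\begin{exa}
  \label{exa:range}
  \begin{enumerate}
  \item[(a)] Let $R$ be the Kronecker algebra over a field $k$, and let $K$ be
    the representation $k(t)\rightrightarrows k(t)$ with maps $1$ and $t$. The
    module $R\oplus K$ is endofinite, hence $\Sigma$-pure injective. Also,
    $\End_R(K)=k(t)$ and $\Hom_R(K,R)=0$. So $\B=\add(R\oplus K)$ satisfies
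    (iii) in Theorem B, although $K$ is not finitely generated. This case cannot
    be reduced to Holm's by a ring epimorphism $R\to S$, since $R$ is an
    $S$-module only if $R=S$.
  \item[(b)] Over $\ZZ$, the category $\add\ZZ/p^\infty$ is strictly stationary
    by \eqref{exa:stationary}(b). It violates the second half of (iii), since
    every finite subset is killed by a power of $p$.
  \item[(c)] Let $\ZZ_p$ be the group of $p$-adic integers. An endomorphism of
    $\ZZ_p$ is determined by its value at $1$, so $\add\ZZ_p$ satisfies the
    second half of (iii). But some nonzero map $\ZZ_p\to\QQ_p$ vanishes at $1$,
    so $\Hom_\ZZ(\ZZ_p,-)$ does not preserve the direct limit
    $\QQ_p=\bigcup p^{-n}\ZZ_p$. Hence $\add\ZZ_p$ is not strictly stationary.
  \end{enumerate}
\end{exa}

\section{A converse}
\label{sec:converse}

The next proof starts with an argument of Eilenberg--Watts type.

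\begin{proof}[\textbf{Proof of Theorem D}]
  Let $\Theta\colon\Inj\D\to\I\subseteq\ModR$ be a quasi-inverse of $\Psi$. It
  preserves products. Extend it to a left exact functor on $\D$ by means of
  injective copresentations. A product of injective copresentations is again
  one, so the extension preserves products, and hence all limits. By the special
  adjoint functor theorem it has the form $\Nat(W,-)$, where $W$ is an object of
  $\D$ with a left action of $R$. In other words, $W$ is a functor
  $\beta\colon\C\to\RMod$.

  The left adjoint of $\Nat(W,-)$ is $N\mapsto N\otimes_RW$. Let
  $c_E\colon\Theta E\otimes_RW\to E$ be the counit at $E\in\Inj\D$. For
  $E'\in\Inj\D$, adjunction identifies $\Nat(c_E,E')$ with the bijection
  \[
    \Theta\colon\Nat(E,E')\lora\Hom_{R^{\mathrm{op}}}(\Theta E,\Theta E').
  \]
  Taking for $E'$ a cogenerator, we see that $c_E$ is invertible. Thus
  $\Psi(I)\cong I\otimes_RW$. The objects $\Gamma_\D(\C(-,C)^+)$ form a
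  cogenerating family of injectives in $\D$, and $\Theta$ sends them to the
  modules $(\beta C)^+$. Hence $\I=\cosupp$.

  The functor $W_P=\Hom_R(P,\beta-)$ embeds in some $W^n$, so it lies in $\D$.
  As in the proof of \eqref{prp:formula}, we have
  $\Theta E\otimes_RP\cong\Nat(W_P,E)$ for $E\in\Inj\D$. Invertibility of $c_E$
  therefore says that
  \[
    \varinjlim_{u\colon P\to\beta C}\Nat(W_P,E)\lora EC\quad,\quad
    [u,\sigma]\longmapsto\sigma(u)
  \]
  is bijective. Given $u$, choose $E$ and $\sigma\colon W_P\to E$ such that the
  kernel of $\sigma$ is the subfunctor generated by $u$. Then $[u,\sigma]=0$. So
  there is a factorization $u=u'w$, with $w\colon P\to Q$, such that
  \begin{equation}
    \tag{$\dagger$}
    \text{for each $v\colon Q\to\beta C'$ there is $f\colon C\to C'$ with
      $vw=\beta(f)u$.}
  \end{equation}
  In particular, $\B$ is strictly stationary. Applying $(\dagger)$ to $v=gu'$,
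  we also see that any $g\colon\beta C\to\beta C'$ agrees with some $\beta(f)$
  on any prescribed finite set.

  Now assume $\D=(\C,\Ab)$. Regard $\C(C,-)$ as a subfunctor of an injective
  $E$. Since $c_E$ is onto, $\id_C=\sum_i\sigma_i(b_i)$ for some
  $\sigma_i\colon W\to E$ and a finite set $X=\{b_i\}\subseteq\beta C$. Each
  $f\colon C\to C'$ then equals $\sum_i\sigma_i(\beta(f)b_i)$, so $f$ is
  determined by $\beta(f)|_X$. In particular, $\beta$ is faithful.

  Given $g\colon\beta C\to\beta C'$ and a finite set $Y\supseteq X$, choose
  $f_Y$ with $\beta(f_Y)|_Y=g|_Y$. Then $f_Y=f_X$ for all $Y$, so
  $g=\beta(f_X)$. Thus $\beta$ is full, and $X$ is a finite set as in Theorem
  B(iii).
\end{proof}

\section{Descriptions by topological rings}
\label{sec:topological}

In Example \eqref{exa:range}(c), a change of $\B$ removes the difficulty. Both
$\Prod\ZZ_p^+$ and $\Prod\ZZ_{(p)}^+$ consist of the divisible
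$\ZZ_{(p)}$-modules, and $\add\ZZ_{(p)}$ satisfies the conditions in Theorem B.
We now study when such a change is possible.

\begin{lem}
  \label{lem:subobjects}
  Each subobject of $h_P$ in $\Loc(\B)$ is a directed union of subobjects of the
  form $\im h_w$ with $w\colon P\to Q$. In particular, each finitely generated
  subobject has this form.
\end{lem}

\begin{proof}
  Let $F\subseteq h_P$ be a subobject and $v\in FB$. Write
  $\gamma(v)=[u,\sigma]$ with $\sigma\colon h_{P'}\to F$. In $(\G h_P)(B)$ this
  germ equals $[v,\id]$. Hence there are maps $w\colon P\to Q$ and
  $w'\colon P'\to Q$ over $B$ with $h_w=\sigma h_{w'}$. It follows that $\im h_w$
  contains $v$ and is contained in $F$. The union is directed because
  $\im h_{w_1}+\im h_{w_2}=\im h_w$ for
  $w=(w_1,w_2)\colon P\to Q_1\oplus Q_2$.
\end{proof}

\begin{exa}
  \label{exa:cantor}
  Let $R$ be the countable ring of continuous functions from the Cantor set to
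  $\mathbb F_2$. Let $Y$ be a countable dense subset, and let $\B$ consist of
  the finite direct sums of the residue fields at points of $Y$. As $R$ is von
  Neumann regular, each $\im h_w\subseteq h_R$ equals $eh_R$ for an idempotent
  $e$.

  If $e\neq0$, choose a point $z\notin Y$ in the support of $e$. Choose
  idempotents $e_1\leqslant e_2\leqslant\cdots$ whose supports have union
  $\operatorname{supp}(e)\setminus\{z\}$. Then $eh_R=\bigcup_ne_nh_R$, and
  $e_nh_R\neq eh_R$ for all $n$ since $Y$ is dense. By \eqref{lem:subobjects},
  $h_R$ has no nonzero finitely generated subobject. So $\Loc(\B)$ is not
  locally finitely generated.
\end{exa}

\begin{lem}
  \label{lem:realize}
  Let $\A$ be a Grothendieck category with a faithful exact functor
  $p\colon\A\to\Ab$ that preserves coproducts. Let $\{A_i\}$ be a generating
  set, put $A=\bigoplus A_i$, and let $R\subseteq\End(A)$ be the unital subring
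  generated by all composites $A\to A_i\to A_j\to A$ of a projection, a morphism
  and an inclusion. Then $\A\simeq\Loc(\add B)$ for the left $R$-module $B=pA$.
\end{lem}

\begin{proof}
  An $R$-linear map $\prod_i\A(A_i,Y)\to\prod_i\A(A_i,Y')$ commutes with the
  projections. It therefore amounts to a natural transformation of functors on
  the full subcategory $\{A_i\}$. By the Gabriel--Popescu theorem for a set of
  generators \cite{Mi}, such a transformation comes from a unique morphism
  $Y\to Y'$. Thus $\A(A,-)\colon\A\to\ModR$ is fully faithful. It also preserves
  products.

  The functor $p(-)^+$ turns colimits into limits, so it is represented by an
  object $J$. As $p$ is exact and faithful, $J$ is an injective cogenerator.
  Since $\A(A,J)\cong B^+$, we get $\Inj\A=\Prod J\simeq\Prod B^+$. Now apply
  Theorem A and the last statement in \eqref{pg:closed}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem E}]
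  The implication $(i)\Rightarrow(ii)$ follows from Theorem C and
  \eqref{pg:closed}, and $(ii)\Rightarrow(i)$ follows from Theorem D. By Theorem
  A and \eqref{pg:closed}, condition (ii) means that $\Loc(\B)$ is a discrete
  module category, and this implies (iii).

  Let $R$ be countable and assume (iii). Let $\X$ be the full subcategory of
  finitely generated subobjects of the $h_P$, with $P$ running through a
  skeleton of $\Rmod$. It generates $\Loc(\B)$ and is closed under finite direct
  sums up to isomorphism. It has countably many objects by
  \eqref{lem:subobjects}. A morphism in $\X$ is determined by its graph, which
  is a finitely generated subobject of some $h_P\oplus h_{P'}=h_{P\oplus P'}$.
  So $\X$ also has countably many morphisms, and (ii) follows from Proposition
  \eqref{prp:countable}. Example \eqref{exa:cantor} shows that the conditions
  can fail over a countable ring.

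  For the last assertion, apply \eqref{lem:realize} to the category and the
  generators in Proposition \eqref{prp:counter}. The resulting ring has
  cardinality $\aleph_1$.
\end{proof}

\begin{rmk}
  The pure injective modules in a definable subcategory of $\ModR$ always form a
  class as in Theorem E(i), whatever the size of $R$. Indeed, let $\mathcal E$
  be the dual definable subcategory, so that the class consists of the summands
  of duals of modules in $\mathcal E$. By a theorem of Makkai, each $P$ has a
  strictly $\mathcal E$-atomic $\mathcal E$-preenvelope, see \cite[\S4]{Pr}. The
  finite sums of these preenvelopes form a strictly stationary category $\B'$,
  and every module in $\mathcal E$ is a pure quotient of a direct sum of modules
  from $\B'$.
\end{rmk}

\appendix

\section{Two results on discrete module categories}
\label{sec:app}

The first proof adapts the method behind the embedding theorems of Barr
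\cite{Ba} and Makkai \cite{Ma}. Compare the construction over countable rings
in \cite[\S4]{Pr}.

\begin{prp}
  \label{prp:countable}
  Let $\A$ be a Grothendieck category generated by a full subcategory $\X$ of
  finitely generated objects. If $\X$ has countably many objects and morphisms,
  then $\A$ is a discrete module category.
\end{prp}

\begin{proof}
  We may assume that $\X$ is closed under finite direct sums. Then for every
  epimorphism $Y\to X$ with $X\in\X$ there is a map $X'\to Y$, with $X'\in\X$,
  whose composite to $X$ is an epimorphism. We construct a tower of epimorphisms
  $X_0\leftarrow X_1\leftarrow\cdots$ in $\X$ such that:
  \begin{enumerate}
  \item[(1)] Each object of $\X$ is a direct summand of some $X_n$;
  \item[(2)] For each epimorphism $e\colon Y\to X_n$, some transition map
    $X_m\to X_n$ factors through $e$.
  \end{enumerate}
  It suffices to arrange (2) for $Y\in\X$, and there are only countably many
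  such pairs $(n,e)$. Enumerate the objects of $\X$ as $A_0,A_1,\dots$, and
  treat one pair with $n\leqslant m$ at stage $m$, in such a way that every pair
  is eventually treated. To treat $(n,e)$, choose $X'\to X_m\times_{X_n}Y$ with
  $X'\in\X$ and $X'\to X_m$ an epimorphism. Put $X_{m+1}=X'\oplus A_m$, with
  transition map zero on $A_m$.

  Let $p=\varinjlim\A(X_n,-)$. This functor is left exact, and it preserves
  coproducts because the $X_n$ are finitely generated. It preserves
  epimorphisms, by (2) applied to pullbacks. It is faithful by (1), since the
  transition maps of the colimit are one-to-one.

  Put $\Lambda=\End(p)=\varprojlim pX_n$, and view $p$ as a functor to
  $\RMod[\Lambda]$. The maps $pX_{n+1}\to pX_n$ are onto, hence so are the
  projections $\Lambda\to pX_n$. If $x\in pY$ is represented by
  $f\colon X_n\to Y$, it follows that $\Lambda x=p(\im f)$. Since $p$ preserves
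  sums of subobjects, every submodule of $pY$ has the form $pY'$ with
  $Y'\subseteq Y$. So the essential image of $p$ is stable under submodules,
  quotients and coproducts.

  Finally, the graph of a $\Lambda$-linear map $pY\to pZ$ equals $p\Delta$ for
  some $\Delta\subseteq Y\oplus Z$. The projection $\Delta\to Y$ is invertible
  because $p$ is faithful and exact. Hence $p$ is full.
\end{proof}

Countability cannot be weakened. The combinatorial input of the next proof is
the simplest case of the free set theorems of Sierpi\'nski and Kuratowski.

\begin{prp}
  \label{prp:counter}
  There is a Grothendieck category $\A$ with the following properties:
  \begin{enumerate}
  \item[(a)] It is generated by $\aleph_1$ finitely generated objects, with
    $\aleph_1$ morphisms between them;
  \item[(b)] It has a faithful exact functor to $\Ab$ that preserves coproducts;
  \item[(c)] It is not a discrete module category.
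  \end{enumerate}
\end{prp}

\begin{proof}
  Let $k$ be a countable field and $K=k(t)$. For a finite set
  $S\subseteq\omega_1$, let $M_S$ be the $K$-vector space of tuples
  $(a,(z_\alpha)_{\alpha\in S})$ with $a\in K$ and $z_\alpha\in K^{(\omega_1)}$,
  subject to
  \[
    z_\alpha(\beta)+z_\beta(\alpha)=a\qquad
    \text{for all $\alpha\neq\beta$ in $S$.}
  \]
  Thus $M_\emptyset=K$ and $M_{\{\alpha\}}=K\oplus K^{(\omega_1)}$. The
  projections $M_{S'}\to M_S$ for $S\subseteq S'$ are onto. Indeed, to add an
  index $\beta$, put $z_\beta(\alpha)=a-z_\alpha(\beta)$ for $\alpha\in S$, and
  let the other entries of $z_\beta$ be zero. The formula
  \[
    \Phi W=\varinjlim_S\Hom_k(M_S,W)
  \]
  defines an exact functor from $k$-spaces to $K$-spaces. The transition maps of
  this colimit are one-to-one.

  Let $\A$ be the category of triples $(V,W,\mu)$, where $V$ is a $K$-space, $W$
  is a $k$-space and $\mu\colon V\to\Phi W$ is $K$-linear. Morphisms are pairs of
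  linear maps compatible with $\mu$. Kernels and colimits are computed
  componentwise. So $\A$ is a cocomplete abelian category with exact direct
  limits, and $(V,W,\mu)\mapsto V\oplus W$ is a functor as in (b).

  Write $[W]=(0,W,0)$. Put $X_S=(K,M_S,\mu_S)$, where $\mu_S(a)$ is the class of
  multiplication by $a$ on $M_S$. The projections induce epimorphisms
  $X_{S'}\to X_S$. Multiplication by $t$ on both components is an automorphism
  of $X_S$, also denoted $t$, and it commutes with these epimorphisms.

  ``(a)'': Morphisms $X_S\to(V,W,\mu)$ correspond to the vectors $v\in V$ such
  that $\mu(v)$ lies in $\Hom_k(M_S,W)$. Morphisms $[k]\to(V,W,\mu)$ correspond
  to the vectors in $W$. So the $X_S$ and $[k]$ generate $\A$, and there are
  $\aleph_1$ morphisms between them.

  If a subobject of $X_S$ has first component $K$, then its second component
  contains the image of some $M_{S'}\to M_S$, which is all of $M_S$. Hence
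  $[M_S]$ contains every proper subobject of $X_S$, and $X_S$ is finitely
  generated. So is the simple object $[k]$.

  ``(c)'': Suppose that $\A$ is a closed subcategory of $\RMod[\Lambda]$. Its
  objects are then $\Lambda$-modules, and their subobjects are exactly their
  submodules. Finite limits and directed unions are those of $\RMod[\Lambda]$.

  Choose $x\in X_\emptyset\setminus[K]$. Then $\Lambda x=X_\emptyset$, so there
  are $r,s\in\Lambda$ with $rx=tx$ and $0\neq sx\in[k]$. As $t$ is a
  $\Lambda$-linear automorphism, we have
  \begin{equation}
    \tag{1}
    0\neq sr^nx=t^nsx\in[kt^n]\qquad\text{for all $n\geqslant0$.}
  \end{equation}

  For each $\alpha<\omega_1$, lift $x$ to $y_\alpha\in X_{\{\alpha\}}$. The
  elements $ry_\alpha-ty_\alpha$ and $sy_\alpha$ map into $[K]$, so they lie in
  its preimage $[M_{\{\alpha\}}]$. Hence there is a finite set
  $F_\alpha\subseteq\omega_1$ such that both lie in $[N_\alpha]$, where
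  $N_\alpha=K\oplus K^{(F_\alpha)}$. The submodule $[N_\alpha]$ is stable under
  $t$. The identity
  \[
    r^{n+1}y_\alpha-t^{n+1}y_\alpha
    =r(r^ny_\alpha-t^ny_\alpha)+t^n(ry_\alpha-ty_\alpha)
  \]
  shows by induction that $r^ny_\alpha-t^ny_\alpha\in[N_\alpha]$. Applying $s$
  gives
  \begin{equation}
    \tag{2}
    sr^ny_\alpha\in[N_\alpha]\qquad\text{for all $n\geqslant0$.}
  \end{equation}

  Choose $\beta$ with $\omega\leqslant\beta<\omega_1$ outside the countable set
  $\bigcup_{\alpha<\omega}F_\alpha$, and then choose $\alpha<\omega$ outside
  $F_\beta$. Thus $\beta\notin F_\alpha$ and $\alpha\notin F_\beta$. Consider
  \[
    Y=X_{\{\alpha\}}\times_{X_\emptyset}X_{\{\beta\}}\quad\text{and}\quad
    y=(y_\alpha,y_\beta)\in Y.
  \]
  The first component of $Y$ is $K$, and the second consists of all triples
  $(a,z_\alpha,z_\beta)$. The structure map of $Y$ is induced by that of its
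  subobject $X_{\{\alpha,\beta\}}$. The linear form
  \[
    (a,z_\alpha,z_\beta)\longmapsto a-z_\alpha(\beta)-z_\beta(\alpha)
  \]
  vanishes on $M_{\{\alpha,\beta\}}$, so it defines a morphism
  $\rho\colon Y\to[K]$. By the choice of $\alpha$ and $\beta$, the restriction
  of $\rho$ to $[N_\alpha\times_KN_\beta]$ is the projection to
  $[K]\subseteq X_\emptyset$. By (2), this submodule contains all $sr^ny$.
  Therefore
  \begin{equation}
    \tag{3}
    sr^n\rho(y)=\rho(sr^ny)=sr^nx\qquad\text{for all $n\geqslant0$.}
  \end{equation}

  The element $\rho(y)$ lies in the submodule $[D]$ for some finite dimensional
  $k$-subspace $D$ of $K$. By (1) and (3), we have
  $[D\cap kt^n]=[D]\cap[kt^n]\neq0$ for every $n$. So $D$ contains all powers of
  $t$, which is impossible.
\end{proof}

\end{document}
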